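\documentclass{amsart}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\UB}{\mathbb{B}}
\newcommand{\RE}{\mathrm{Re}\,}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\oKE}{\omega_{\mathrm{KE}}}
\newcommand{\paren}[1]{\left(#1\right)}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\set}[1]{\left\{#1\right\}}
\def\KE{K\"ahler-Einstein }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The K\"ahler-Einstein metric and the bottom of the spectrum]{Non-maximality of the bottom of the spectrum for the K\"ahler-Einstein metric}
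\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we answer in the negative a question of Cho and Choi: does the complete \KE metric maximize the bottom of the spectrum among complete K\"ahler metrics with the same Ricci lower bound? We give a counterexample on a bounded domain in every dimension $n\geq2$, and on a convex domain when $n\geq4$. We determine the boundary behavior of the first eigenfunction by a scaling argument, and then twist the Einstein equation by a plurisubharmonic function concentrated at a corner. We also show that the answer is affirmative for metrics on a bounded symmetric domain which are invariant under a cocompact lattice.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem in K\"ahler geometry is to characterize a canonical metric by an extremal property. On a noncompact manifold the usual energy functionals may diverge, but the bottom of the spectrum is always defined, and a Ricci lower bound controls it from above by S.-Y.~Cheng's theorem \cite{Cheng}. P.~Li and J.~Wang \cite{LW} found the sharp K\"ahler version under a bisectional curvature bound. O.~Munteanu \cite{Mun09} weakened the hypothesis: \textit{among complete K\"ahler manifolds with a given negative Ricci lower bound, the complex hyperbolic space has the largest bottom of the spectrum.} He also proved in \cite{Mun10} that \textit{it is the only universal cover of a compact K\"ahler manifold attaining this value.} In this paper we fix the complex manifold and let only the metric vary.

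\medskip

Let $X^n$ be a noncompact complex manifold with a complete K\"ahler metric $\omega=ig_{\alpha\bar\beta}dz^\alpha\wedge dz^{\bar\beta}$. We write $\Delta=g^{\bar\beta\alpha}\partial_\alpha\partial_{\bar\beta}$ and integrate with respect to $\omega^n/n!$ unless a form is displayed. The \emph{bottom of the spectrum} is
\begin{equation*}
\lambda(\omega)=\inf\set{\frac{\int_X\abs{\partial f}_\omega^2}{\int_Xf^2}:0\neq f\in C_c^\infty(X,\RR)}\;,
\end{equation*}
which is half of that of the Laplace-Beltrami operator. It is additive under products. Let $\mathcal K(X)$ be the set of complete K\"ahler metrics on $X$ with
\begin{equation*}
\Ric_\omega\geq-\omega\;.
\end{equation*}
Munteanu's estimate reads $\lambda(\omega)\leq n^2/(4(n+1))$ on $\mathcal K(X)$.

Suppose that $X$ has a complete \KE metric $\oKE$ with Ricci curvature $-1$. This holds for every bounded pseudoconvex domain by Cheng-Yau \cite{CY} and Mok-Yau \cite{MY}. In their recent survey, Y.-W.~L.~Cho and Y.-J.~Choi \cite[Section~5]{CC} asked: \textit{is $\oKE$ the unique maximizer of $\lambda$ on $\mathcal K(X)$?}

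It is a maximizer on the unit ball by Munteanu's estimate. It is also a maximizer when $n=1$, since Yau's Schwarz lemma \cite{Yau} gives $\omega\geq\oKE$ and the Dirichlet integral is conformally invariant. Uniqueness fails for an elementary reason (Proposition~\ref{prop:ball}), so the substance of the question is maximality. Our main result shows that in every higher dimension $\oKE$ need not even be a local maximizer.

\begin{theorem}\label{thm:main}
For every $n\geq2$, there are a bounded pseudoconvex domain $X\subset\CC^n$ and a metric $\omega\in\mathcal K(X)$ such that
\begin{equation*}
\lambda(\omega)>\lambda(\oKE)\;.
\end{equation*}
Moreover,
\begin{enumerate}
\item for any given $k$, we can take $\omega=\oKE+\ddb v$, where $v$ and its covariant derivatives up to order $k$ are arbitrarily small uniformly on $X$;
\item if $n\geq4$, we can take $X$ to be convex.
\end{enumerate}
\end{theorem}

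In dimension two, $X=Y\times Y$ where $Y$ is any smoothly bounded planar domain whose metric of curvature $-1$ has a Laplace-Beltrami eigenvalue below $3/16$. The constant $3/16$ is sharp for the first variation (Remark~\ref{rem:sharp}). All our examples are products, and we do not decide whether $X$ can be strongly pseudoconvex.

In the opposite direction, the question has an affirmative answer for periodic metrics on symmetric domains of any rank. For the ball this is contained in \cite{Mun09,Mun10}.

\begin{theorem}\label{thm:symmetric}
Let $\Omega$ be a bounded symmetric domain and let $\Gamma\subset\Aut(\Omega)$ be a torsion-free cocompact lattice. If $\omega\in\mathcal K(\Omega)$ is $\Gamma$-invariant, then $\lambda(\omega)\leq\lambda(\oKE)$. Equality holds only for $\omega=\oKE$.
\end{theorem}

In Section~\ref{sec:variation}, we compute the variation of $\lambda$ along twisted \KE metrics (Proposition~\ref{prop:variation}). In Section~\ref{sec:boundary}, we find the boundary values of the resulting density on a strongly pseudoconvex domain $Y$ (Proposition~\ref{prop:limit}). We then show in Section~\ref{sec:existence} that the variation can be made positive on $Y\times Y$ (Theorem~\ref{thm:product}). The last section is devoted to symmetric domains.

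\section{Variation of the bottom of the spectrum}\label{sec:variation}
In this section, we will deform a \KE metric without losing its Ricci lower bound, and differentiate $\lambda$ along the deformation.

\medskip

Let $(X^n,\omega)$ be complete with $\Ric_\omega=-\kappa\omega$ for a constant $\kappa>0$. The value of $\kappa$ is only a normalization. We assume that $\omega$ has bounded geometry in the sense of \cite{CY} and denote by $C^{k,\alpha}$ the associated uniform H\"older spaces. Let $C_b^\infty$ be the space of real functions whose covariant derivatives of every order are bounded. Let $H_t=e^{t\Delta}$ be the heat semigroup.

\begin{lemma}\label{lem:twist}
Let $p\in C_b^\infty$ be plurisubharmonic and put
\begin{equation}\label{eqn:u}
u=\int_0^\infty e^{-\kappa t}H_tp\,dt\;.
\end{equation}
Then $u\in C_b^\infty$. For any $k$ and all small $\varepsilon>0$, there is a smooth function $v_\varepsilon=\varepsilon u+O(\varepsilon^2)$ in $C^{k+2,\alpha}$ such that $\omega_\varepsilon=\omega+\ddb v_\varepsilon$ is a complete K\"ahler metric with $\Ric_{\omega_\varepsilon}\geq-\kappa\omega_\varepsilon$.
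\end{lemma}

\begin{proof}
By the generalized maximum principle and the Schauder estimates, $\kappa-\Delta:C^{k+2,\alpha}\to C^{k,\alpha}$ is an isomorphism (\cite{CY}). The function $u$ is the bounded solution of $(\kappa-\Delta)u=p$. The implicit function theorem therefore solves
\begin{equation*}
(\omega+\ddb v_\varepsilon)^n=e^{\kappa v_\varepsilon-\varepsilon p}\omega^n
\end{equation*}
with $v_\varepsilon=\varepsilon u+O(\varepsilon^2)$, and $v_\varepsilon$ is smooth by elliptic regularity. The metric $\omega_\varepsilon$ is uniformly equivalent to $\omega$, and $\Ric_{\omega_\varepsilon}=-\kappa\omega_\varepsilon+\varepsilon\,\ddb p$.
\end{proof}

Now suppose that $\lambda=\lambda(\omega)$ is an isolated eigenvalue. It is then simple, with an eigenfunction $\psi>0$:
\begin{equation*}
\Delta\psi=-\lambda\psi\;,\qquad\int_X\psi^2=1\;.
\end{equation*}
The Harnack inequality and the Schauder estimates give $\abs{\nabla^k\psi}\leq C_k\psi$. We use unitary frames, the summation convention and the semicolon notation for covariant derivatives. Define
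\begin{equation*}
E[\psi]=\frac12\Delta^2(\psi^2)-(\psi_{\bar\alpha}\psi_\beta)_{;\bar\beta\alpha}\;.
\end{equation*}
Then $\abs{E[\psi]}\leq C\psi^2$.

\begin{proposition}\label{prop:variation}
If $u\in C_b^\infty$ and $\omega_\varepsilon=\omega+\varepsilon\,\ddb u+O(\varepsilon^2)$ uniformly on $X$, then
\begin{equation*}
\lambda(\omega_\varepsilon)=\lambda+\varepsilon\int_Xu\,E[\psi]+O(\varepsilon^2)\;.
\end{equation*}
\end{proposition}

\begin{proof}
Let $B_\varepsilon(f)=\int_X(\abs{\partial f}_{\omega_\varepsilon}^2-\lambda f^2)\,\omega_\varepsilon^n/n!$ on the Sobolev space $W^{1,2}$. We have $B_\varepsilon(f)=B_0(f)+\varepsilon\dot B(f)+O(\varepsilon^2)\norm{f}_{W^{1,2}}^2$, where
\begin{equation*}
\dot B(f)=\int_X\paren{\abs{\partial f}^2-\lambda f^2}\Delta u-u_{\alpha\bar\beta}f_{\bar\alpha}f_\beta\;.
\end{equation*}
Since $\abs{\partial\psi}^2-\lambda\psi^2=\frac12\Delta(\psi^2)$, integration by parts gives $\dot B(\psi)=\int_XuE[\psi]$. There are no boundary terms because $\omega$ is complete and all the terms are $O(\psi^2)$. Taking $\psi$ as a test function, we obtain the upper bound.

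For the lower bound, write $f=c\psi+f'$ with $f'\perp\psi$ in $L^2$. The spectral gap gives $B_0(f)=B_0(f')\geq\gamma\norm{f'}_{W^{1,2}}^2$ for some $\gamma>0$. Also
\begin{equation*}
\abs{\dot B(f)-c^2\dot B(\psi)}\leq C\paren{\abs{c}\norm{f'}_{W^{1,2}}+\norm{f'}_{W^{1,2}}^2}\;.
\end{equation*}
Hence for small $\varepsilon$,
\begin{equation*}
B_\varepsilon(f)\geq\paren{\varepsilon\dot B(\psi)-C\varepsilon^2}c^2+\frac\gamma2\norm{f'}_{W^{1,2}}^2\;.
\end{equation*}
Since $\int_Xf^2\omega_\varepsilon^n/n!=(1+O(\varepsilon))(c^2+\norm{f'}_{L^2}^2)$, the lower bound follows.
\end{proof}

Let $(Y,\omega)$ satisfy the assumptions above and put $w=\psi^2$. The product $Y\times Y$ also satisfies them, with the eigenfunction $\psi\otimes\psi$. Here $(f\otimes g)(y_1,y_2)=f(y_1)g(y_2)$. The density $E$ of the product has an interaction term, which will be the source of our examples.

\begin{lemma}\label{lem:product}
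We have
\begin{equation*}
E[\psi\otimes\psi]=E[\psi]\otimes w+w\otimes E[\psi]+\frac12\,\Delta w\otimes\Delta w\;.
\end{equation*}
If $\dim Y=1$, then $E[\psi]=-\lambda\Delta w$.
\end{lemma}

\begin{proof}
The mixed term of $\frac12\Delta^2(w\otimes w)$ is $\Delta w\otimes\Delta w$. Let $\Psi=\psi\otimes\psi$. If $\alpha$ is an index of the first factor and $\beta$ of the second, then $\Psi_{\bar\alpha}\Psi_\beta=\frac14w_{\bar\alpha}\otimes w_\beta$. So each of the two off-diagonal blocks contributes $\frac14\Delta w\otimes\Delta w$ to $(\Psi_{\bar\alpha}\Psi_\beta)_{;\bar\beta\alpha}$. This proves the first formula. In dimension one, $(\psi_{\bar1}\psi_1)_{;\bar11}=\Delta\abs{\partial\psi}^2=\Delta(\frac12\Delta w+\lambda w)$.
\end{proof}

\section{Boundary behavior of the first eigenfunction}\label{sec:boundary}
In this section, we will compute the boundary values of $\Delta w/w$ and $E[\psi]/w$ on a strongly pseudoconvex domain. Then we will find a convex domain with a prescribed first eigenvalue.

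\medskip

Let $Y\subset\CC^m$ be a bounded strongly pseudoconvex domain with smooth boundary. For $m=1$ this means any smoothly bounded domain. Let $\omega$ be its complete \KE metric normalized by $\kappa=m+1$, and write $\lambda(Y)=\lambda(\omega)$. We need the following results of Cheng and Yau \cite{CY}.
\begin{itemize}
\item[(i)] The metric $\omega$ has bounded geometry, and real functions in $C^\infty(\overline Y)$ belong to $C_b^\infty$.
\item[(ii)] We have $\omega=\ddb\varphi$ and $\det(\varphi_{\alpha\bar\beta})=e^{(m+1)\varphi}$, where $\rho=e^{-\varphi}$ belongs to $C^\infty(Y)\cap C^2(\overline Y)$, and $\rho=0$, $d\rho\neq0$ on $\partial Y$.
\item[(iii)] The estimates behind (i) and (ii) depend only on finitely many derivatives of a defining function and on lower bounds for its Levi form and boundary gradient. Thus in a smooth family $Y_\tau$, $0\leq\tau\leq1$, the $C^2$ norms of $\rho_\tau$ are bounded, and $\rho_\tau$ is continuous in $\tau$ in the local $C^\infty$ topology (see also \cite{Choi}).
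\item[(iv)] If such domains increase to a bounded pseudoconvex domain, their metrics converge in the local $C^\infty$ topology to its \KE metric (see also \cite{MY}).
\end{itemize}
Taking the determinant of $-\rho_{\alpha\bar\beta}=\rho(\varphi_{\alpha\bar\beta}-\varphi_\alpha\varphi_{\bar\beta})$ in Euclidean coordinates, we get
\begin{equation}\label{eqn:length}
\abs{\partial\varphi}_\omega^2=1-\rho\det(-\rho_{\alpha\bar\beta})=1+O(\rho)\;;
\end{equation}
compare \cite[Section~4]{CL}. Since $\Delta\varphi=m$, it follows that for every $\sigma\in\RR$,
\begin{equation}\label{eqn:power}
\Delta\rho^\sigma=\paren{\sigma(\sigma-m)+O(\rho)}\rho^\sigma\;.
\end{equation}
Expanding $\int_Y\abs{\partial f+\frac m2f\partial\varphi}^2\geq0$ as in \cite{LT}, we also have
\begin{equation}\label{eqn:hardy}
\int_Y\abs{\partial f}^2\geq\frac{m^2}4\int_Y\paren{2-\abs{\partial\varphi}^2}f^2\geq\int_Y\paren{\frac{m^2}4-C\rho}f^2\;.
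\end{equation}
Hence the spectrum below $m^2/4$ is discrete.

Suppose that $\lambda=\lambda(Y)<m^2/4$. Then $\lambda$ is an isolated eigenvalue, and it is positive because the volume is infinite. We write
\begin{equation*}
\lambda=s(m-s)\;,\qquad\frac m2<s<m\;,
\end{equation*}
and keep the notation $\psi$ and $w=\psi^2$.

\begin{lemma}\label{lem:decay}
There is $C>0$ such that $C^{-1}\rho^s\leq\psi\leq C\rho^s$ on $Y$.
\end{lemma}

\begin{proof}
By \eqref{eqn:power},
\begin{equation*}
(\Delta+\lambda)\rho^s=O(\rho^{s+1})\;,\qquad
(\Delta+\lambda)\rho^{s+1/2}=\paren{s-\frac m2+\frac14+O(\rho)}\rho^{s+1/2}\;.
\end{equation*}
So on a thin collar $U=\set{\rho<\eta}$, the function $\rho^s-\rho^{s+1/2}$ is a positive supersolution of $\Delta+\lambda$, and $\rho^s+\rho^{s+1/2}$ is a subsolution. Both belong to $W^{1,2}$, since $2s>m$ and the volume density is a multiple of $\rho^{-m-1}$. For small $\eta$, \eqref{eqn:hardy} shows that $-\Delta-\lambda$ is coercive on $W_0^{1,2}(U)$. The weak maximum principle now compares $\psi$ with multiples of these two functions.
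\end{proof}

Next we rescale the potential $\varphi$ to one whose differential has constant length, as in K.-H.~Lee \cite{Lee} and Choi-Lee \cite{CL}, and we rescale $\psi$ along with it. In place of automorphisms we use Pinchuk's scaling maps \cite{Pinchuk}.

\begin{proposition}\label{prop:limit}
As $y\to\partial Y$, we have $(\Delta w/w)(y)\to\mu$ and $(E[\psi]/w)(y)\to\nu$, where
\begin{equation*}
\mu=2s(2s-m)\;,\qquad\nu=s^2(2s-m)(2s-m-1)\;.
\end{equation*}
\end{proposition}

\begin{proof}
Let $y_j\to\partial Y$. Let $\rho_\infty=\RE z^m-\abs{z'}^2$, where $z'=(z^1,\ldots,z^{m-1})$, and let $\mathcal S=\set{\rho_\infty>0}$ be the Siegel domain. We normalize the second order Taylor expansion of $\rho$ at the boundary point nearest to $y_j$ and dilate anisotropically. Since $\rho\in C^2(\overline Y)$, this gives polynomial automorphisms $T_j$ of $\CC^m$ such that $T_j^{-1}(y_j)\to(0',1)$ and
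\begin{equation*}
\rho(y_j)^{-1}\rho\circ T_j\to\rho_\infty
\end{equation*}
in the local $C^2$ topology of $\mathcal S$. The metrics $T_j^*\omega$ are K\"ahler-Einstein, so interior regularity for the complex Monge-Amp\`ere equation improves this to local $C^\infty$ convergence. The limit metric $\ddb\varphi_\infty$, with $\varphi_\infty=-\log\rho_\infty$, is the complex hyperbolic metric, and $\abs{\partial\varphi_\infty}\equiv1$.

By Lemma~\ref{lem:decay} and elliptic estimates, a subsequence of $\rho(y_j)^{-s}\psi\circ T_j$ converges in the local $C^\infty$ topology. The limit $\psi_\infty$ satisfies $\Delta\psi_\infty=-\lambda\psi_\infty$ and $C^{-1}\rho_\infty^s\leq\psi_\infty\leq C\rho_\infty^s$. For $s>m/2$, the power $\rho_\infty^s$ of the Poisson kernel is a minimal positive solution of this equation: every positive solution dominated by it is a multiple of it (Karpelevich \cite{Kar}). So $\psi_\infty=c\rho_\infty^s$ with $c>0$.

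It remains to compute the two ratios for $\psi=e^{-s\varphi}$ when $\varphi_{\alpha\bar\beta}=\delta_{\alpha\beta}$ and $\abs{\partial\varphi}\equiv1$. Clearly $\Delta w=\mu w$. Differentiating $\abs{\partial\varphi}^2=1$, we get $\varphi_{\bar\beta}\varphi_{\beta;\alpha}=-\varphi_\alpha$ and its conjugate. Therefore
\begin{equation*}
(w\varphi_{\bar\alpha}\varphi_\beta)_{;\bar\beta}=(m-2s-1)w\varphi_{\bar\alpha}\;,\qquad
(w\varphi_{\bar\alpha})_{;\alpha}=(m-2s)w\;.
\end{equation*}
Since $\psi_{\bar\alpha}\psi_\beta=s^2w\varphi_{\bar\alpha}\varphi_\beta$, we conclude that
\begin{equation*}
E[\psi]/w=\tfrac12\mu^2-s^2(2s-m)(2s-m+1)=\nu\;.\qedhere
\end{equation*}
\end{proof}

\begin{proposition}\label{prop:convex}
Every number $\ell\in(3/4,1)$ equals $\lambda(Y)$ for some smoothly bounded strongly convex domain $Y\subset\CC^2$.
\end{proposition}

\begin{proof}
With $\kappa=3$, the bottom of the spectrum is $1$ for the ball and $3/4$ for the bidisc. Let
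\begin{equation*}
r_q=\abs{z^1}^{2q}+\abs{z^2}^{2q}+\frac{\abs z^2}q-1\;.
\end{equation*}
The strongly convex domains $\set{r_q<0}$ increase to the bidisc as the integer $q$ tends to infinity. Using a compactly supported test function and (iv), we can fix $q$ with $\lambda(\set{r_q<0})<\ell$. Consider the smooth family of strongly convex domains
\begin{equation*}
Y_\tau=\set{(1-\tau)(\abs z^2-1)+\tau r_q<0}\;,\qquad0\leq\tau\leq1\;.
\end{equation*}
It suffices to show that $\min\set{\lambda(Y_\tau),1}$ is continuous. It is upper semicontinuous by (iii).

Suppose that $\tau_j\to\tau$ and $\lambda(Y_{\tau_j})\to\lambda^*<\min\set{\lambda(Y_\tau),1}$. Let $\psi_j$ be the normalized first eigenfunctions. By (iii) and \eqref{eqn:length}, the constant in \eqref{eqn:hardy} is independent of $j$. Hence $\int\rho_{\tau_j}\psi_j^2\geq c>0$ for large $j$. It follows that a definite part of the $L^2$ norm of $\psi_j$ lies on $\set{\rho_{\tau_j}\geq c/2}$. These sets are contained in a fixed compact subset of $Y_\tau$ for large $j$. A subsequence of $\psi_j$ thus converges locally to a nonzero $L^2$ eigenfunction on $Y_\tau$ with eigenvalue $\lambda^*<\lambda(Y_\tau)$. This is a contradiction.
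\end{proof}

\section{Existence of a metric with larger bottom of the spectrum}\label{sec:existence}
In this section, we will choose the twisting function on $Y\times Y$ and prove Theorem~\ref{thm:main}.

\medskip

We keep the assumptions of Section~\ref{sec:boundary}. Fix a strictly plurisubharmonic defining function $r\in C^\infty(\overline Y)$, with $r<0$ on $Y$. For $N\geq1$, let
\begin{equation*}
h_N=e^{Nr}\;,\qquad c_N=\int_Yh_Nw\;.
\end{equation*}
The probability measures with densities $h_Nw/c_N$ leave every compact subset of $Y$ as $N\to\infty$. In particular,
\begin{equation}\label{eqn:escape}
c_N^{-1}\int_Yh_N\rho w\to0\;.
\end{equation}
For a bounded function $f$ on $Y$, we put
\begin{equation*}
a_N[f](t)=c_N^{-1}\int_Y(H_th_N)fw=c_N^{-1}\int_Yh_NH_t(fw)\;.
\end{equation*}
Then $a_N[1](0)=1$ and $\frac{d}{dt}a_N[1]=a_N[\Delta w/w]$.

\begin{lemma}\label{lem:heat}
Let $f$ be a bounded function on $Y$.
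\begin{enumerate}
\item For each $\mu'>\mu$, there is a constant $C$ independent of $f$, $N$ and $t$ such that $\abs{a_N[f](t)}\leq Ce^{\mu't}\sup\abs f$.
\item If $f(y)\to f_\infty\in\RR$ as $y\to\partial Y$, then $a_N[f](t)\to f_\infty e^{\mu t}$ for every $t\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eqn:power}, $\Delta\rho^{2s}\leq\mu'\rho^{2s}$ on $\set{\rho<2\eta}$ for some $\eta>0$. Positive constants satisfy the same inequality, since $\mu>0$. So $\tilde w=\min\set{\rho,\eta}^{2s}$ satisfies $\Delta\tilde w\leq\mu'\tilde w$ weakly on $Y$, and hence $H_t\tilde w\leq e^{\mu't}\tilde w$. By Lemma~\ref{lem:decay}, $\tilde w$ is comparable to $w$. This proves (1).

Similarly $\Delta\rho^{2s+1}\leq C\rho^{2s+1}$ on $Y$, so that $H_t(\rho w)\leq Ce^{Ct}\rho w$. Then $a_N[\rho](t)\to0$ by \eqref{eqn:escape}. If $f_\infty=0$, for each $\eta>0$ we have $\abs f\leq\eta+C_\eta\rho$. Together with (1), this gives $a_N[f](t)\to0$.

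By Proposition~\ref{prop:limit}, this applies to $f_0=\Delta w/w-\mu$. Since
\begin{equation*}
a_N[1](t)=e^{\mu t}+\int_0^te^{\mu(t-t')}a_N[f_0](t')\,dt'\;,
\end{equation*}
dominated convergence gives $a_N[1](t)\to e^{\mu t}$. The general case of (2) follows by linearity.
\end{proof}

Now we can make the variation positive.

\begin{theorem}\label{thm:product}
Let $Y\subset\CC^m$ be a bounded strongly pseudoconvex domain with smooth boundary such that $\lambda(Y)=s(m-s)$ with
\begin{equation*}
s>\frac m2+\frac14\;.
\end{equation*}
If $m\geq2$, assume also that $4s(2s-m)<m+1$. Let $\omega_0$ be the \KE metric of $Y\times Y$ with Ricci curvature $-(m+1)$. Then there is a plurisubharmonic function $p\in C_b^\infty$ on $Y\times Y$ such that the metrics $\omega_\varepsilon$ of Lemma~\ref{lem:twist} satisfy $\lambda(\omega_\varepsilon)>\lambda(\omega_0)$ for all small $\varepsilon>0$.
\end{theorem}

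\begin{proof}
Take $p=h_N\otimes h_N=e^{N(r(y_1)+r(y_2))}$. It is plurisubharmonic and belongs to $C_b^\infty$. Since $H_tp=H_th_N\otimes H_th_N$, formula \eqref{eqn:u}, Proposition~\ref{prop:variation} and Lemma~\ref{lem:product} give
\begin{equation*}
\lambda(\omega_\varepsilon)=\lambda(\omega_0)+\varepsilon c_N^2D_N+O(\varepsilon^2)
\end{equation*}
for fixed $N$, where
\begin{equation*}
D_N=\int_0^\infty e^{-(m+1)t}\paren{2\,a_N[1]\,a_N\big[E[\psi]/w\big]+\frac12\,a_N[\Delta w/w]^2}dt\;.
\end{equation*}
So we only need to show that $D_N>0$ for some $N$.

First suppose that $2\mu=4s(2s-m)<m+1$. Choose $\mu'>\mu$ with $2\mu'<m+1$. By Lemma~\ref{lem:heat}, Proposition~\ref{prop:limit} and dominated convergence,
\begin{equation*}
\lim_{N\to\infty}D_N=\frac{2\nu+\frac12\mu^2}{m+1-2\mu}=\frac{2s^2(2s-m)(4s-2m-1)}{m+1-2\mu}>0\;.
\end{equation*}

In the remaining case, $m=1$ and $\mu\geq1$. Write $a=a_N[1]$ and $\lambda=\lambda(Y)$. For fixed $N$, both $a$ and $a'$ are bounded. Since $E[\psi]=-\lambda\Delta w$ and $a(0)=1$, integration by parts in $t$ gives
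\begin{align*}
D_N&=\int_0^\infty e^{-2t}\paren{\frac12(a')^2-2\lambda aa'}dt\\
&=\frac12\int_0^\infty e^{-2t}(a'-a)^2dt+\paren{\frac12-2\lambda}\int_0^\infty e^{-2t}a^2dt-\paren{\frac12-\lambda}\;.
\end{align*}
Here $\lambda<1/4$, and $a(t)\to e^{\mu t}$ as $N\to\infty$. By Fatou's lemma the last integral tends to infinity, so $D_N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $m=1$, the number $\lambda(Y)$ is the bottom of the Laplace-Beltrami spectrum of the metric of curvature $-1$. The hypothesis of Theorem~\ref{thm:product} then reads $\lambda(Y)<3/16$. Take a hyperbolic pair of pants whose three boundary geodesics have length $1/4$, and attach a funnel to each of them. By Koebe's theorem, the resulting surface is biholomorphic to a bounded planar domain $Y$ whose boundary consists of three disjoint circles. Consider the test function which equals $1$ on the pair of pants and decreases linearly to $0$ at distance $1$ from it. The pair of pants has area $2\pi$, so
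\begin{equation*}
\lambda(Y)\leq\frac{\frac34\sinh1}{2\pi}<\frac3{16}\;.
\end{equation*}

For $m=2$, Proposition~\ref{prop:convex} gives a strongly convex domain $Y$ with $\lambda(Y)=45/49$. Then $s=9/7>5/4$ and $4s(2s-2)=144/49<3$.

Theorem~\ref{thm:product} applies to both domains. Let $X=Y\times Y\times\DD^{n-2m}$, where $\DD$ is the unit disc. It is convex in the second case. We multiply $\omega_\varepsilon$ by $m+1$ and take its product with the \KE metric of the polydisc. The resulting metric belongs to $\mathcal K(X)$, and its bottom of the spectrum exceeds $\lambda(\oKE)$ by additivity. Assertion (1) follows from Lemma~\ref{lem:twist}.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $m=1$ and $3/16\leq\lambda=\lambda(Y)<1/4$, that is, $1/2<s\leq3/4$. Consider any K\"ahler deformation $\omega_\varepsilon$, $\varepsilon>0$, of $\omega_0$ as in Proposition~\ref{prop:variation} with $\Ric_{\omega_\varepsilon}\geq-2\omega_\varepsilon$. We claim that the first variation of $\lambda$ is nonpositive.

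Let $W=w\otimes w$ and let $\Delta_1$, $\Delta_2$ be the Laplacians of the two factors. By Lemma~\ref{lem:product}, the first variation equals
\begin{equation*}
\int_{Y\times Y}\Delta_1u\paren{\frac14\Delta_2W-\lambda W}+\Delta_2u\paren{\frac14\Delta_1W-\lambda W}\;.
\end{equation*}
Yau's Schwarz lemma for the two projections gives $\Delta_1u\geq0$ and $\Delta_2u\geq0$. The lift of $\psi$ to the disc is an integral of $s$-th powers of Poisson kernels (\cite{Kar}), so $\abs{\partial\psi}\leq s\psi$ and $\Delta w\leq\mu w$. The claim follows because $\mu/4-\lambda=s(4s-3)/2\leq0$.
\end{remark}

\section{Maximizers on bounded symmetric domains}
In this section, we will prove Theorem~\ref{thm:symmetric} and show that its uniqueness assertion fails without the lattice. We return to the normalization $\Ric_{\oKE}=-\oKE$. The proof turns an average of Rayleigh quotients into an intersection number, in the manner of Bourguignon-Li-Yau \cite{BLY}.

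\begin{proof}[Proof of Theorem~\ref{thm:symmetric}]
Let $\Omega=\Omega_1\times\cdots\times\Omega_l$ be the decomposition into irreducible factors. Write $n_j=\dim\Omega_j$ and $\oKE=\sum\omega_j$, and let $\lambda_j>0$ be the bottom of the spectrum of $(\Omega_j,\omega_j)$. Let $G$ be the identity component of $\Aut(\Omega)$. Passing to a subgroup of finite index, we may assume that $\Gamma\subset G$. Put $M=\Gamma\backslash\Omega$.

Take $f=f_1\otimes\cdots\otimes f_l$, where $f_j\in C_c^\infty(\Omega_j,\RR)$ has unit $L^2$ norm and energy $e_j=\int\abs{\partial f_j}^2$ with respect to $\omega_j$. Let $f_g=f\circ g^{-1}$ for $g\in G$. With a suitable normalization of the Haar measure,
\begin{equation*}
\int_Gf_g^2\,dg=1\;,\qquad\int_Gi\partial f_g\wedge\bar\partial f_g\,dg=\sum_j\frac{e_j}{n_j}\,\omega_j\;.
\end{equation*}
Indeed, the second integral is a $G$-invariant $(1,1)$-form, hence a combination of the $\omega_j$, and its trace on the $j$-th factor is $e_j$. Both sides of
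\begin{equation*}
\lambda(\omega)\int_\Omega f_g^2\,\omega^n\leq n\int_\Omega i\partial f_g\wedge\bar\partial f_g\wedge\omega^{n-1}
\end{equation*}
are functions on $\Gamma\backslash G$. We integrate them over $\Gamma\backslash G$, unfold, and let $e_j\to\lambda_j$. This gives
\begin{equation}\label{eqn:cohomological}
\lambda(\omega)\int_M\omega^n\leq\sum_j\frac{\lambda_j}{n_j}\int_Mn\,\omega_j\wedge\omega^{n-1}\;.
\end{equation}

Now let $\theta=\Ric_\omega+\omega\geq0$ and $\omega'=\oKE+\theta$. Since $\omega-\omega'=\ddb\log(\omega^n/\oKE^n)$ is exact on $M$, we can replace $\omega$ by $\omega'$ in both integrals of \eqref{eqn:cohomological}. As $\omega'\geq\oKE$, we have
\begin{equation*}
n\,\omega_j\wedge(\omega')^{n-1}=(\tr_{\omega'}\omega_j)(\omega')^n\leq n_j(\omega')^n\;.
\end{equation*}
Hence $\lambda(\omega)\leq\sum\lambda_j=\lambda(\oKE)$. Equality forces $\tr_{\omega'}\oKE\equiv n$, so $\theta=0$. Then $\omega=\oKE$ by the uniqueness of the \KE metric.
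\end{proof}

\begin{proposition}\label{prop:ball}
For every $n\geq1$, the maximum of $\lambda$ on $\mathcal K(\UB^n)$ is also attained by a metric which is not Einstein.
\end{proposition}

\begin{proof}
Let $x=\abs z^2$, $\rho=\log(2/(1+x))$, $\varphi=-\log\rho$ and $\eta=\ddb\varphi$. Since $-\rho$ is strictly plurisubharmonic, $\eta$ is a K\"ahler metric with $\abs{\partial\varphi}_\eta<1$. It is complete because $\varphi$ is an exhaustion. The first inequality in \eqref{eqn:hardy} gives $\lambda(\eta)\geq n^2/4$.

A direct computation shows that $\det(\varphi_{\alpha\bar\beta})=e^{-F}\rho^{-n-1}$, where
\begin{equation*}
F=(n+1)\log(1+x)-\log(\rho+x)\;.
\end{equation*}
Thus $\Ric_\eta+(n+1)\eta=\ddb F$. With $t=\log x$ and $q=x/(\rho+x)\in(0,1)$, we have
\begin{equation*}
\frac{d^2F}{dt^2}=\frac x{(1+x)^2}\paren{n+1-2q-xq(1-q)}>0\;,
\end{equation*}
since $2q+xq(1-q)\leq1+q<2$. Also $dF/dt\to0$ as $t\to-\infty$. So $F$ is plurisubharmonic and not pluriharmonic. Therefore $(n+1)\eta$ belongs to $\mathcal K(\UB^n)$, is different from $\oKE$, and attains Munteanu's upper bound. It is not Einstein with another constant either, because $\ddb F$ is bounded in the Euclidean metric while $\eta$ is not.
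\end{proof}

\begin{thebibliography}{99}

\bibitem{BLY} J.-P. Bourguignon, P. Li and S.-T. Yau, \textit{Upper bound for the first eigenvalue of algebraic submanifolds}, Comment. Math. Helv. \textbf{69} (1994), 199--207.

\bibitem{Cheng} S.-Y. Cheng, \textit{Eigenvalue comparison theorems and its geometric applications}, Math. Z. \textbf{143} (1975), 289--297.

\bibitem{CY} S.-Y. Cheng and S.-T. Yau, \textit{On the existence of a complete K\"ahler metric on non-compact complex manifolds and the regularity of Fefferman's equation}, Comm. Pure Appl. Math. \textbf{33} (1980), 507--544.

\bibitem{CC} Y.-W. L. Cho and Y.-J. Choi, \textit{Bottom of the spectrum of complete noncompact K\"ahler manifolds}, arXiv:2606.18740.

\bibitem{Choi} Y.-J. Choi, \textit{A study of variations of pseudoconvex domains via K\"ahler-Einstein metrics}, Math. Z. \textbf{281} (2015), 299--314.

\bibitem{CL} Y.-J. Choi and K.-H. Lee, \textit{Existence of a complete holomorphic vector field via the K\"ahler-Einstein metric}, Ann. Global Anal. Geom. \textbf{60} (2021), 97--109.

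\bibitem{Kar} F. I. Karpelevich, \textit{The geometry of geodesics and the eigenfunctions of the Beltrami-Laplace operator on symmetric spaces}, Trans. Moscow Math. Soc. \textbf{14} (1965), 51--199.

\bibitem{Lee} K.-H. Lee, \textit{A method of potential scaling in the study of pseudoconvex domains with noncompact automorphism group}, J. Math. Anal. Appl. \textbf{499} (2021), 124997.

\bibitem{LW} P. Li and J. Wang, \textit{Comparison theorem for K\"ahler manifolds and positivity of spectrum}, J. Differential Geom. \textbf{69} (2005), 43--74.

\bibitem{LT} S.-Y. Li and M.-A. Tran, \textit{Infimum of the spectrum of Laplace-Beltrami operator on a bounded pseudoconvex domain with a K\"ahler metric of Bergman type}, Comm. Anal. Geom. \textbf{18} (2010), 375--395.

\bibitem{MY} N. Mok and S.-T. Yau, \textit{Completeness of the K\"ahler-Einstein metric on bounded domains and the characterization of domains of holomorphy by curvature conditions}, Proc. Sympos. Pure Math. \textbf{39}, Part 1 (1983), 41--59.

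\bibitem{Mun09} O. Munteanu, \textit{A sharp estimate for the bottom of the spectrum of the Laplacian on K\"ahler manifolds}, J. Differential Geom. \textbf{83} (2009), 163--187.

\bibitem{Mun10} O. Munteanu, \textit{On a characterization of the complex hyperbolic space}, J. Differential Geom. \textbf{84} (2010), 611--621.

\bibitem{Pinchuk} S. Pinchuk, \textit{The scaling method and holomorphic mappings}, Proc. Sympos. Pure Math. \textbf{52}, Part 1 (1991), 151--161.

\bibitem{Yau} S.-T. Yau, \textit{A general Schwarz lemma for K\"ahler manifolds}, Amer. J. Math. \textbf{100} (1978), 197--203.

\end{thebibliography}

\end{document}
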